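\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs,enumitem,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\alph*)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}

\begin{document}
\title{Unbounded partitions of primitive Boolean spaces}
\author{Claude}
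\date{Autonomous unpublished manuscript}

\begin{abstract}
A second countable Boolean space is primitive exactly when it carries a \emph{trim partition}, indexed by a \emph{PO system}. Apps classified the \emph{bounded} trim partitions by extended PO systems, and showed that for a bounded space this classification is an isomorphism of quasi-ordered sets.

In this paper we remove the boundedness hypotheses. We attach to each trim partition an \emph{asymptotic PO system}, which records the relatively compact unions of partition elements together with certain multiplicities at infinity. These systems classify all trim partitions, and hence all second countable primitive spaces, up to homeomorphism. The quasi-order isomorphism extends to all trim partitions of an arbitrary primitive space, and we determine when a trim partition can be regularly refined along a given morphism.

We also answer two questions of Apps in the negative, and identify exactly the cases in which the answers are positive. Finally, homeomorphism of primitive spaces with a fixed structure diagram is Borel reducible to equality of countable sets of reals, and this bound is attained.
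\end{abstract}
\maketitle

\section{Introduction}

Hanf~\cite{Hanf} singled out the primitive Boolean algebras as a class whose countable members can be described by order-theoretic data, and this description was developed by Williams~\cite{Williams} and Pierce~\cite[Section~3]{Pierce}. Apps~\cite{AppsStone,AppsPart} recast the theory in terms of partitions of the Stone space, and extended it to Boolean rings that need not have a $1$. The present paper completes the resulting classification in the non-compact case.

By an \emph{$\omega$-Stone space} we mean the Stone space of a countable Boolean ring. A compact open set $A$ is \emph{pseudo-indecomposable} if, whenever it is split into two compact open pieces, one piece is homeomorphic to $A$. The space is \emph{primitive} if each compact open set is a finite disjoint union of pseudo-indecomposable ones. This happens iff the space has a \emph{trim $P$-partition} $\{X_p\mid p\in P\}$ for some PO system $P$. Informally, $X_p$ consists of the points of local type $p$, and $q<p$ says that the points of $X_q$ are limit points of $X_p$.

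Apps associates with such a partition an \emph{extended PO system} $(P,L,f)$, where $L$ is the set of $p$ for which $X_p$ is relatively compact and $f$ gives the sizes of the finite $X_p$. The partition is \emph{bounded} if $\bigcup_{p\in L}X_p$ is relatively compact, and a space is bounded if its canonical partition is. Three results are available under this hypothesis. A bounded partition is determined by $(P,L,f)$ \cite[Theorem~6.1]{AppsStone}. There is a criterion for it to have a regular refinement along a given morphism \cite[Theorem~3.29]{AppsPart}. Lastly, the bounded trim partitions of a bounded space, up to homeomorphism and ordered by regular refinement, form a quasi-ordered set isomorphic to a set of extended PO systems \cite[Theorem~3.37]{AppsPart}.

The first of these results fails for unbounded partitions \cite[Example~3.33]{AppsPart}. Apps asked whether it is restored when $L$ is replaced by the family $\sL$ of all $S\subseteq P$ for which $\bigcup_{p\in S}X_p$ is relatively compact \cite[Question~3.34]{AppsPart}, and whether the corresponding modification of the refinement criterion is sufficient \cite[Remark~3.30]{AppsPart}. His later paper~\cite{AppsInv} gives complete invariants for all $\omega$-Stone spaces. One of them, however, is the homeomorphism class of an ordinal-valued function on the perfect kernel, so they do not provide a classification by PO systems, and they concern spaces rather than partitions.

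In Section~\ref{sec:class} we show that one further invariant is needed in addition to $\sL$. Removing a compact open set may leave infinitely many of the $X_p$ with finitely many points each, and all but finitely many of these numbers are then forced. Recording them leads to the notion of an \emph{asymptotic PO system}, which is defined in purely order-theoretic terms. Every such system arises from a trim partition (Theorem~\ref{thm:exist}), and this partition is unique up to homeomorphism (Theorem~\ref{thm:unique}). In particular we obtain a classification of all primitive $\omega$-Stone spaces (Corollary~\ref{cor:spaces}).

In Section~\ref{sec:refine} we give a necessary and sufficient condition for an arbitrary trim partition to have a regular refinement along a given morphism (Theorem~\ref{thm:refine}). We then prove our main result, Theorem~\ref{thm:main}: for every primitive $\omega$-Stone space $W$, the quasi-ordered set of all its trim partitions is isomorphic to the set of asymptotic PO systems lying below that of the canonical partition.

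Finally, in Section~\ref{sec:sharp} we show that the new invariants cannot be dispensed with. Both of Apps' questions have a negative answer, and a single finiteness condition on $\sL$ describes exactly when the answers are positive (Theorem~\ref{thm:thin} and Example~\ref{ex:counter}). We also find the greatest possible Borel complexity of homeomorphism among primitive spaces with a fixed structure diagram (Theorem~\ref{thm:borel}).

We follow the conventions of~\cite{AppsPart}, and cite that paper by the numbering of its February 2025 version.

\section{Trim partitions and counting functions}\label{sec:prelim}

\emph{Notation}: we write $\N=\{0,1,\ldots\}$, $\N_+=\N-\{0\}$ and $\Nb=\N\cup\{\infty\}$, with $0\cdot\infty=0$. Every infinite cardinality is recorded as $\infty$, and ``almost all'' means all but finitely many. Morphisms act on the right.

\begin{definition}[\emph{PO systems}]
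A \emph{PO system} is a set $P$, always countable in this paper, with a transitive antisymmetric relation $<$; we allow $p<p$. Let $p\leqslant q$ mean that $p<q$ or $p=q$, and let $P^d=\{p\mid p\nless p\}$. For $S\subseteq P$, let $S_\uparrow$ and $S_\downarrow$ be the upper and lower sets generated by $S$, and let $S_{\min}$ be the set of minimal elements of $(S,\leqslant)$. Put $S^d=S\cap P^d$ and $S^d_{\min}=S_{\min}\cap P^d$. Thus $p\in S^d_{\min}$ iff $p\in S$ and no $q\in S$ satisfies $q<p$.

We call $S$ \emph{finitely founded} if $S\subseteq F_\uparrow$ for some finite $F\subseteq S$; we can then take $F=S_{\min}$. For lower sets this is the same as having a finite foundation in the sense of~\cite{AppsPart}.

A map $\alpha\colon Q\to P$ of PO systems is a \emph{morphism} if $\{r\mid r>q\}\alpha=\{p\mid p>q\alpha\}$ for all $q\in Q$. We write $Q(p)$ for the fibre $\{p\}\alpha^{-1}$. A PO system is \emph{simple} if all morphisms defined on it are injective.
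\end{definition}

\begin{definition}[\emph{Trim partitions}]
Let $\sX=\{X_p\mid p\in P\}$ be a family of disjoint non-empty subsets of an $\omega$-Stone space $W$. Put $X_S=\bigcup_{p\in S}X_p$ for $S\subseteq P$, and $T(A)=\{p\mid A\cap X_p\neq\emptyset\}$ for $A\subseteq W$. A compact open set $A$ is \emph{$p$-trim} if $T(A)=p_\uparrow$ and, in case $p\in P^d$, also $|A\cap X_p|=1$. It is \emph{trim} if it is $p$-trim for some $p$.

The family $\sX$ is a \emph{trim $P$-partition} of $W$ if the trim sets form a base for $W$ and, for each $p\in P$:
\begin{enumerate}
\item the limit points of $X_p$ that lie in $X_P$ are the points of $\bigcup_{q<p}X_q$;
\item $X_p$ is the set of points having a neighbourhood base of $p$-trim sets.
\end{enumerate}
A \emph{$P$-homeomorphism} is a homeomorphism matching the partition elements with the same label. We write $V\cong_PW$ if there is one from $V$ to $W$.

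A trim $Q$-partition $\sY=\{Y_q\}$ of $W$ \emph{regularly refines} a trim $P$-partition $\sZ=\{Z_p\}$ \emph{via} $\alpha\colon Q\to P$, written $\sY\prec_\alpha\sZ$, if for each $q$ we have $Y_q\subseteq Z_{q\alpha}$ and every $q$-trim set of $\sY$ is $q\alpha$-trim for $\sZ$ (see \cite[Proposition~3.9]{AppsPart}).
\end{definition}

The following facts are all that our main proofs require from earlier work.

\begin{proposition}[Apps]\label{prop:known}
Let $P$ and $Q$ be PO systems.
\begin{description}
\item[K1] In a space with a trim partition, each compact open set is a finite disjoint union of trim sets \cite[Proposition~2.3]{AppsPart}.
\item[K2] For each $p\in P$ there is a compact $\omega$-Stone space $E_p$ with a trim $p_\uparrow$-partition for which $E_p$ is $p$-trim \cite[Theorem~5.5]{AppsStone}.
\item[K3] Two compact $\omega$-Stone spaces with trim $P$-partitions are $P$-homeomorphic if their elements with label $p$ have equal size for each $p\in P^d_{\min}$ \cite[Theorem~6.1]{AppsStone}.
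\item[K4] Given countably many spaces with trim $U_n$-partitions, where the $U_n$ are upper subsets of $P$, merging the elements with equal labels gives a trim $(\bigcup_nU_n)$-partition of their disjoint union \cite[Lemma~3.28]{AppsPart}.
\item[K5] If $\sY\prec_\alpha\sZ$, then $\alpha$ is a surjective morphism. Conversely, for each trim $Q$-partition $\sY$ and surjective morphism $\alpha\colon Q\to P$ there is exactly one trim $P$-partition $\sY\alpha$ with $\sY\prec_\alpha\sY\alpha$. Moreover $(\sY\alpha)\beta=\sY(\alpha\beta)$ for surjective morphisms $\alpha,\beta$ \cite[Propositions~3.11, 3.12]{AppsPart}.
\item[K6] An $\omega$-Stone space $W$ is primitive iff it has a trim partition. It then has a \emph{canonical} trim partition $\sX(W)$, indexed by a simple PO system $\sS(W)$, its \emph{structure diagram}. Every trim partition of $W$ regularly refines $\sX(W)$. If $P$ is simple, then any trim $P$-partition of $W$ is $\sX(W)$ relabelled by the unique isomorphism between $P$ and $\sS(W)$ \cite[Theorems~3.3, 3.6, 3.17, 3.20, 3.23 and Corollary~3.21]{AppsPart}.
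\end{description}
\end{proposition}

By K6, if $P$ is simple then every homeomorphism between spaces with trim $P$-partitions is a $P$-homeomorphism.

\begin{definition}[\emph{$P$-spaces}]
A \emph{$P$-space} is an $\omega$-Stone space $W$, possibly empty, with a trim $U$-partition for some upper subset $U=T(W)$ of $P$. We denote the partition elements by $W_p$, with $W_p=\emptyset$ for $p\notin U$, and put $W_S=\bigcup_{p\in S}W_p$. Clopen subsets of $P$-spaces are $P$-spaces, and so are countable disjoint unions of $P$-spaces (K4).

The \emph{counting function} $\mu_W\colon P\to\Nb$ is given by $\mu_W(p)=|W_p|$. It is additive over disjoint unions. We write $e_p$ for $\mu_{E_p}$. For $m\colon P\to\Nb$, let $W(m)$ be the disjoint union, over $p\in P$, of $m(p)$ copies of $E_p$.
\end{definition}

\begin{lemma}[Counting functions]\label{lem:count}
\leavevmode
\begin{enumerate}
\item If $W$ is a $P$-space, then $\mu_W=\infty$ on $T(W)-T(W)^d_{\min}$. So $\mu_W$ is determined by $T(W)$ and its values on $T(W)^d_{\min}$.
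\item Compact $P$-spaces with equal counting functions are $P$-homeomorphic.
\item If $q<p$, then $e_q+e_p=e_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q\in T(W)$ and $q<p$, then $W_p$ has a limit point and so is infinite. This gives (a). It also shows that $e_q=\infty$ on $p_\uparrow$ when $q<p$, which gives (c). Part (b) is K3.
\end{proof}

\begin{definition}[\emph{Decompositions}]
A \emph{decomposition} of a $P$-space $W$ is a finite or infinite sequence $A_1,A_2,\ldots$ of disjoint trim sets with union $W$. If $A_i$ is $p_i$-trim, we call the $p_i$ its \emph{types} and $m(p)=|\{i\mid p_i=p\}|$ its \emph{multiplicity function}. For $n\in\N$ we write $K_n=\bigcup_{i\leqslant n}A_i$.
\end{definition}

Decompositions exist by K1, and $W\cong_PW(m)$ by Lemma~\ref{lem:count}(b). A subset of $W$ is relatively compact iff it meets only finitely many $A_i$, and $W_p$ meets $A_i$ iff $p_i\leqslant p$. We therefore have:
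\begin{description}
\item[D1] $T(W-K_n)=\{p_i\mid i>n\}_\uparrow$;
\item[D2] $W_S$ is relatively compact iff $p_i\in S_\downarrow$ for only finitely many $i$;
\item[D3] $\mu_W(p)=m(p)$ for $p\in T(W)^d_{\min}$.
\end{description}

Counting functions do not determine non-compact $P$-spaces. They do so, however, among spaces that differ only in a compact part.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $A$, $B$ and $Y$ be $P$-spaces, with $A$ and $B$ compact. If $\mu_A+\mu_Y=\mu_B+\mu_Y$, then $A\sqcup Y\cong_PB\sqcup Y$.
\end{lemma}

\begin{proof}
Let $S=\{p\mid\mu_Y(p)=\infty\}$, which is an upper set by Lemma~\ref{lem:count}(a). We claim that $E_p\sqcup Y\cong_PY$ for $p\in S$. If $q<p$ for some $q\in T(Y)$, then $Y$ contains a $q$-trim set $C$, and $E_p\sqcup C\cong_PC$ by Lemma~\ref{lem:count}(b),(c). Otherwise $p\in T(Y)^d_{\min}$, so by D3 a decomposition of $Y$ already has infinitely many $p$-trim terms. The claim follows in both cases.

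Take a decomposition of $A$, and let $A_0$ be the union of the terms whose types lie outside $S$. Define $B_0$ similarly. By the claim, $A\sqcup Y\cong_PA_0\sqcup Y$ and $B\sqcup Y\cong_PB_0\sqcup Y$. Outside $S$ the function $\mu_Y$ is finite and can be cancelled, so there we have $\mu_{A_0}=\mu_A=\mu_B=\mu_{B_0}$. Hence
\[
T(A_0)=(T(A_0)-S)_\uparrow=(T(B_0)-S)_\uparrow=T(B_0),
\]
and the minimal elements of this set lie outside $S$. By Lemma~\ref{lem:count}(a),(b) we obtain $\mu_{A_0}=\mu_{B_0}$ and $A_0\cong_PB_0$.
\end{proof}

\section{Asymptotic PO systems and trim partitions}\label{sec:class}

In this section we define our invariants in terms of $P$ alone, show how to read them off from a trim partition, and prove existence and uniqueness.

\subsection{Compactness families, cuts and fringes}

\begin{definition}[\emph{Compactness families}]
A \emph{filtration} in $P$ is a chain $\emptyset=N_0\subseteq N_1\subseteq\cdots$ of lower sets such that each $N_{n+1}-N_n$ is finitely founded. Its union need not be $P$. It \emph{generates} the family
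\[
\sL=\{S\subseteq P\mid S\subseteq N_n\text{ for some }n\},
\]
and we call any family of this form a \emph{compactness family} on $P$. We write $L=\bigcup\sL$.

A \emph{cut} of $\sL$ is a lower set $N\in\sL$ such that $M-N$ is finitely founded for every lower set $M\in\sL$. The \emph{fringe} of a cut $N$ is
\[
D(N)=L\cap(P-N)^d_{\min}=\{p\in L-N\mid q\in N\text{ whenever }q<p\}.
\]
\end{definition}

\begin{lemma}\label{lem:cuts}
Let $\sL$ be a compactness family and $N$ a cut of $\sL$.
\begin{enumerate}
\item Every term of a filtration generating $\sL$ is a cut. In particular $\emptyset$ is a cut, with $D(\emptyset)=L^d_{\min}$.
\item If $S\in\sL$, then $D(N)\cap S$ is finite.
\item If $M\supseteq N$ is a cut, then almost all elements of $D(N)$ lie in $D(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A lower set $M\in\sL$ lies in some $N_k$, so $M-N_n$ is the union of the sets $M\cap(N_{j+1}-N_j)$ for $n\leqslant j<k$. The intersection of a lower set with a finitely founded set is finitely founded, and so is a finite union of finitely founded sets.

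(b) We have $S_\downarrow\in\sL$ and $D(N)\cap S\subseteq(S_\downarrow-N)_{\min}$.

(c) This follows from (b), since $D(N)-M\subseteq D(M)$.
\end{proof}

\begin{definition}[\emph{Asymptotic PO systems}]
A \emph{weight} for a compactness family $\sL$ is a function $g\colon L^d\to\N_+$. Two weights are \emph{equivalent} if they agree everywhere on $D(\emptyset)$ and at almost all points of each fringe $D(N)$. We write $[g]$ for the class of $g$.

An \emph{asymptotic PO system} is a triple $\bP=(P,\sL,[g])$, where $\sL$ is a compactness family on the PO system $P$ and $g$ is a weight for $\sL$. Two such triples are \emph{isomorphic} if an isomorphism of their PO systems carries one to the other.
\end{definition}

\begin{remark}\label{rem:bounded}
By Lemma~\ref{lem:cuts}(c), equivalence of weights need only be tested on the fringes of one generating filtration.

The bounded case is that in which $L\in\sL$. Then $\sL=2^L$, the set $L$ is finitely founded, and all fringes are finite by Lemma~\ref{lem:cuts}(b). So $[g]$ carries the same information as the restriction $f$ of $g$ to $L^d_{\min}$, and $\bP$ reduces to the extended PO system $(P,L,f)$.
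\end{remark}

\subsection{The asymptotic PO system of a trim partition}

\begin{definition}
Let $\bP=(P,\sL,[g])$ be an asymptotic PO system. A trim $P$-partition $\{W_p\mid p\in P\}$ of $W$ is a \emph{trim $\bP$-partition} if:
\begin{description}
\item[A1] for $S\subseteq P$, the set $W_S$ is relatively compact iff $S\in\sL$;
\item[A2] $|W_p|=g(p)$ for all $p\in D(\emptyset)$;
\item[A3] if $N$ is a cut and $K$ is a compact open set containing $W_N$, then $|W_p-K|=g(p)$ for almost all $p\in D(N)$.
\end{description}
\end{definition}

\begin{proposition}\label{prop:invariant}
Every trim $P$-partition of an $\omega$-Stone space $W$ is a trim $\bP$-partition for exactly one asymptotic PO system $\bP=(P,\sL,[g])$. Moreover, for any decomposition of $W$, with types $p_i$ and multiplicity function $m$:
\begin{enumerate}
\item the sets $N_n=P-\{p_i\mid i>n\}_\uparrow$ form a filtration generating $\sL$;
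\item $m=g$ everywhere on $D(\emptyset)$ and at almost all points of each fringe.
\end{enumerate}
\end{proposition}

\begin{proof}
By D1, $N_n=\{p\mid W_p\subseteq K_n\}$. These are lower sets, and $N_0=\emptyset$. If $N_{n+1}-N_n$ is non-empty, then all its elements lie above $p_{n+1}$, and it contains $p_{n+1}$ because $N_{n+1}$ is a lower set. So $(N_n)$ is a filtration. The family $\sL$ that it generates satisfies A1, as a set is relatively compact iff it lies in some $K_n$.

By D2, $m$ is finite on $L$, so $g=\max(m,1)$ defines a weight on $L^d$. For $p\in D(\emptyset)$, D3 gives $m(p)=|W_p|\geqslant1$, and A2 follows.

Now let $N$ be a cut and $K\supseteq W_N$ a compact open set. Choose $n$ with $K\subseteq K_n$, so that $N\subseteq N_n$. By K1, $T(K_n-K)=F_\uparrow$ for some finite $F\subseteq P-N$, and $D(N)\cap F_\uparrow\subseteq F$. Using Lemma~\ref{lem:cuts}(c), we see that almost all $p\in D(N)$ satisfy
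\[
p\notin T(K_n-K),\qquad p\in D(N_n),\qquad p\notin\{p_i\mid i\leqslant n\}.
\]
For such $p$, applying D3 to $W-K_n$ gives $|W_p-K|=|W_p-K_n|=m(p)$. This number is positive since $p\notin N_n$, and so it equals $g(p)$. This proves A3 and (b).

Finally, A1 determines $\sL$. For each cut $N$ there is a set $K$ as in A3, so A2 and A3 determine $[g]$.
\end{proof}

We call $\bP$ the \emph{asymptotic PO system of the partition}. It is clearly preserved by $P$-homeomorphisms.

\subsection{Existence and uniqueness}

\begin{theorem}[Existence]\label{thm:exist}
For every asymptotic PO system $\bP$ there is an $\omega$-Stone space with a trim $\bP$-partition.
\end{theorem}

\begin{proof}
Let $\bP=(P,\sL,[g])$, let $(N_n)$ be a filtration generating $\sL$, and put $F_n=(N_{n+1}-N_n)_{\min}$ and $F=\bigcup_nF_n$. The $F_n$ are finite and pairwise disjoint. Define
\begin{equation}\label{eq:m}
m(p)=\begin{cases}
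\infty&\text{if }p\notin L,\\
g(p)&\text{if }p\in F^d,\\
1&\text{if }p\in F-P^d,\\
0&\text{if }p\in L-F,
\end{cases}
\end{equation}
and let $W=W(m)$. Then $T(W)=P$, since $L\subseteq F_\uparrow$.

By D2, $W_S$ is relatively compact iff $S\subseteq L$ and $S_\downarrow\cap F$ is finite. This holds if $S\subseteq N_n$ for some $n$. Conversely, $S_\downarrow$ meets $F_k$ whenever $S$ meets $N_{k+1}-N_k$, so the condition forces $S\subseteq N_n$ for some $n$. Thus the compactness family of $W$ is $\sL$.

If $p\in D(N_n)$, then $p\in N_{k+1}-N_k$ for some $k\geqslant n$. Being minimal in $P-N_n$, it lies in $F_k^d$. So $m=g$ on every $D(N_n)$, and by Proposition~\ref{prop:invariant}(b) and Remark~\ref{rem:bounded} the weight class of $W$ is $[g]$.
\end{proof}

For uniqueness we compare the counting functions of complements of compact open sets. For a $P$-space $W$, let
\[
\Gamma(W)=\{\mu_C+\mu_{W-K}\mid C\text{ a compact $P$-space},\ K\subseteq W\text{ compact open}\}.
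\]
If $K\subseteq K^*$ are compact open, then $\mu_{W-K}=\mu_{K^*-K}+\mu_{W-K^*}$. So in representing a given member of $\Gamma(W)$ we may take $K$ as large as we wish.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $V$ and $W$ be $\omega$-Stone spaces with trim $P$-partitions. Then the following are equivalent:
\begin{enumerate}
\item $V\cong_PW$;
\item the two partitions have the same asymptotic PO system;
\item $\mu_V=\mu_W$ and $\Gamma(V)=\Gamma(W)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)~$\Rightarrow$~(b) is clear.

(b)~$\Rightarrow$~(c): Let $(P,\sL,[g])$ be the common system. The functions $\mu_V$ and $\mu_W$ agree on $D(\emptyset)$ by A2, and are infinite elsewhere by A1 and Lemma~\ref{lem:count}(a).

Fix a decomposition of $V$ and $n\in\N$, and let $\nu=\mu_{V-K_n}$. By symmetry and the preceding observation, it suffices to show that $\nu\in\Gamma(W)$. Put $U=T(V-K_n)$ and $N=P-U$. By Proposition~\ref{prop:invariant}(a), $N$ is a cut. By D2 and D3, $\nu$ is finite and positive on $D(N)$.

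\textbf{Step 1}: choice of $K$. If $K\subseteq W$ is any compact open set containing $W_N$, then A3, applied in both spaces, shows that
\[
H(K)=\{p\in D(N)\mid\mu_{W-K}(p)\neq\nu(p)\}
\]
is finite. Take one such set $K^0$. As $H(K^0)$ is a finite subset of $L$, there is a compact open $K$ containing $K^0$ and $W_{H(K^0)}$. Then $\mu_{W-K}\leqslant\nu$ on $D(N)$, with equality outside the finite set $H(K)$.

\textbf{Step 2}: choice of $C$. Let $M=P-T(W-K)$, a lower set in $\sL$ containing $N$. Since $N$ is a cut, $F=(M-N)_{\min}$ is finite and $M-N\subseteq F_\uparrow$. Since $M$ is a lower set, $F\subseteq U_{\min}$, and hence $F^d\subseteq D(N)$. Let $C$ be the disjoint union of
\begin{itemize}
\item one copy of $E_p$ for each $p\in F-P^d$, and
\item $\nu(p)-\mu_{W-K}(p)$ copies of $E_p$ for each $p\in H(K)$.
\end{itemize}
Then $C$ is compact and $T(C)\subseteq U$. For $p\in F^d$ we have $\mu_{W-K}(p)=0<\nu(p)$. So $F\subseteq T(C)$, and therefore $T(C\sqcup(W-K))=U$.

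\textbf{Step 3}: we claim that $\mu_C+\mu_{W-K}=\nu$. By Lemma~\ref{lem:count}(a) we need only check this at $p\in U^d_{\min}$. If $p\notin L$, then neither $V_p$ nor $W_p$ is relatively compact, and both sides are infinite. If $p\in L$, then $p\in D(N)$, and $\mu_C(p)$ is the number of copies of $E_p$ used in Step~2, namely $\nu(p)-\mu_{W-K}(p)$. Hence $\nu\in\Gamma(W)$.

(c)~$\Rightarrow$~(a): Call compact open sets $A\subseteq V$ and $B\subseteq W$ \emph{matched} if $\mu_{V-A}=\mu_{W-B}$. The two empty sets are matched. We claim that if $A$ and $B$ are matched and $A^*\subseteq V-A$ is compact open, then there is a compact open $B^*\subseteq W-B$ such that $B^*\cong_PA^*$ and the sets $A\cup A^*$ and $B\cup B^*$ are matched.

As $\Gamma(V)=\Gamma(W)$, we can write $\mu_{V-(A\cup A^*)}=\mu_C+\mu_Y$, where $C$ is compact and $Y=W-K$ for a compact open $K\supseteq B$. Then
\[
\mu_{K-B}+\mu_Y=\mu_{W-B}=\mu_{V-A}=\mu_{A^*\sqcup C}+\mu_Y.
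\]
By Lemma~\ref{lem:absorb} there is a $P$-homeomorphism from $A^*\sqcup C\sqcup Y$ onto $(K-B)\sqcup Y=W-B$. Let $B^*$ be the image of $A^*$. Its complement in $W-B$ has counting function $\mu_C+\mu_Y$, which proves the claim.

The same holds with $V$ and $W$ interchanged. Fix decompositions of both spaces and apply the two statements alternately, taking each time the uncovered part of the next term of the decomposition. This partitions $V$ and $W$ into compact open sets $A_n^*$ and $B_n^*$, possibly empty, with $A_n^*\cong_PB_n^*$ for all $n$. Hence $V\cong_PW$.
\end{proof}

\begin{remark}
The last part of the proof is a back and forth argument of the kind familiar from Vaught's criterion (see~\cite[1.1.3]{Pierce}). It is also similar in spirit to the braiding by which Nazemian and Smertnig~\cite{NS} compare infinite sums in a commutative monoid.
\end{remark}

For a primitive $\omega$-Stone space $W$, let $\bP_W$ be the asymptotic PO system of $\sX(W)$. The following result extends \cite[Theorem~3.31]{AppsPart} from bounded spaces to all primitive spaces.

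\begin{corollary}[Classification of primitive spaces]\label{cor:spaces}
The map $W\mapsto\bP_W$ induces a bijection from the homeomorphism classes of primitive $\omega$-Stone spaces onto the isomorphism classes of asymptotic PO systems $(P,\sL,[g])$ with $P$ simple.
\end{corollary}

\begin{proof}
The map is well defined by K6. It is injective by Theorem~\ref{thm:unique}, applied after relabelling. If $P$ is simple, then the partition provided by Theorem~\ref{thm:exist} is a relabelling of the canonical one (K6), so the map is surjective.
\end{proof}

\section{Regular refinements of arbitrary trim partitions}\label{sec:refine}

\subsection{Morphisms of asymptotic PO systems}

We first describe the passage from $\sY$ to $\sY\alpha$ in terms of our invariants.

\begin{definition}\label{def:prec}
Let $\bQ=(Q,\sM,[h])$ and $\bP=(P,\sL,[g])$ be asymptotic PO systems and $\alpha\colon Q\to P$ a surjective morphism. We write $\bQ\prec_\alpha\bP$ if:
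\begin{description}
\item[C1] $\sL=\{S\subseteq P\mid S\alpha^{-1}\in\sM\}$;
\item[C2] $g(p)=\sum_{q\in Q(p)}h(q)$ for all $p\in L^d_{\min}$;
\item[C3] if $N$ is a cut of $\sL$ and $M$ is a cut of $\sM$ containing $N\alpha^{-1}$, then $g(p)=\sum_{q\in Q(p)-M}h(q)$ for almost all $p\in D(N)$.
\end{description}
We write $\bQ\prec\bP$ if this holds for some $\alpha$.
\end{definition}

\begin{remark}\label{rem:fibres}
Assume C1, let $N$ and $M$ be as in C3, and let $p\in D(N)$. Then $Q(p)\in\sM$. If $r<q\in Q(p)$, then $r\alpha<p$, so $r\alpha\in N$ and $r\in M$. Hence $Q(p)-M\subseteq D(M)$, and this set is finite by Lemma~\ref{lem:cuts}(b). This applies in particular when $N=M=\emptyset$. So the sums in C2 and C3 are defined and finite. As the fibres are disjoint, the conditions depend only on $[g]$ and $[h]$.
\end{remark}

\begin{proposition}\label{prop:push}
Let $\sY$ be a trim $\bQ$-partition, where $\bQ=(Q,\sM,[h])$, and let $\alpha\colon Q\to P$ be a surjective morphism. Then there is exactly one asymptotic PO system $\bP$ with $\bQ\prec_\alpha\bP$, namely that of $\sY\alpha$.
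\end{proposition}

\begin{proof}
There is at most one, as C1 determines $\sL$ and then C2 and C3 determine $[g]$. Let $(P,\sL,[g])$ be the system of $\sY\alpha$. Take a decomposition for $\sY$, with types $q_i$ and multiplicity function $\ell$. It is also a decomposition for $\sY\alpha$, with types $q_i\alpha$ and multiplicity function
\begin{equation}\label{eq:push}
m(p)=\sum_{q\in Q(p)}\ell(q).
\end{equation}
Since $\alpha$ is a morphism, $(S\alpha^{-1})_\downarrow=(S_\downarrow)\alpha^{-1}$ for $S\subseteq P$. So C1 follows from D2.

Let $N$ and $M$ be as in C3. By D2 only finitely many $q_i$ lie in $M$, so $m(p)=\sum_{q\in Q(p)-M}\ell(q)$ for almost all $p$. By Proposition~\ref{prop:invariant}(b), $m=g$ at almost all points of $D(N)$ and $\ell=h$ at almost all points of $D(M)$. With Remark~\ref{rem:fibres} this gives C3. When $N=M=\emptyset$ there are no exceptional points at any stage, and we obtain C2.
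\end{proof}

\subsection{Existence of regular refinements}

The next theorem removes the boundedness hypothesis from \cite[Theorem~3.29]{AppsPart}. Conditions R1 and R2 are those proposed in \cite[Remark~3.30]{AppsPart}, while R3 is new. Our treatment of the labels outside $L$ follows the bookkeeping in Apps' proof.

\begin{theorem}[Regular refinements]\label{thm:refine}
Let $\sZ$ be a trim $(P,\sL,[g])$-partition of $W$, and let $\alpha\colon Q\to P$ be a surjective morphism. Then $W$ has a trim $Q$-partition $\sY$ with $\sY\prec_\alpha\sZ$ iff all of the following hold:
\begin{description}
\item[R1] $N\alpha^{-1}$ is finitely founded for every lower set $N\in\sL$;
\item[R2] $|Q(p)|\leqslant g(p)$ for all $p\in D(\emptyset)$;
\item[R3] for every cut $N$, we have $|Q(p)\cap Q_{\min}|\leqslant g(p)$ for almost all $p\in D(N)$.
\end{description}
\end{theorem}

\begin{proof}
Suppose that $\sY$ exists, with compactness family $\sM$. If $N\in\sL$ is a lower set, then $N\alpha^{-1}$ is a lower set, and it lies in $\sM$ by C1. As $\emptyset$ is a cut of $\sM$, we obtain R1. In a decomposition for $\sY$, every element of $Q_{\min}$ occurs as a type, so $|Q(p)\cap Q_{\min}|\leqslant m(p)$ in the notation of~\eqref{eq:push}. Proposition~\ref{prop:invariant}(b) now gives R3. It also gives R2, since $Q(p)\subseteq Q_{\min}$ for $p\in D(\emptyset)$.

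Conversely, assume R1 to R3. Fix a decomposition $(A_i)$ for $\sZ$, with types $p_i$, multiplicity function $m$, and filtration $(N_n)$ as in Proposition~\ref{prop:invariant}(a). Put
\[
G(p)=\begin{cases}Q(p)\cap Q_{\min}&\text{if }p\in L,\\ Q(p)&\text{if }p\notin L,\end{cases}
\qquad I(p)=\{i\mid p_i<p\},
\]
and $G=\bigcup_pG(p)$. By R1, each $N_n\alpha^{-1}$ contains only finitely many elements of $Q_{\min}$, and each of its elements lies above one of these. Hence $G_\uparrow=Q$, and $G(p)$ is finite for $p\in L$.

We will choose, for each $i$, an element $q_i\in Q(p_i)$ and a finite set $S_i\subseteq Q$ such that
\begin{equation}\label{eq:goal}
p_i<s\alpha\ \text{ for all }s\in S_i,\qquad G\subseteq\bigcup_i(\{q_i\}\cup S_i).
\end{equation}
Call $p$ \emph{deficient} if $|G(p)|>m(p)$.

\textbf{Step 1}: if $p$ is not deficient, choose elements $q_i\in Q(p)$, for the indices $i$ with $p_i=p$, so that they include all of $G(p)$. If $p$ is deficient, choose these $q_i\in Q(p)$ arbitrarily.

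\textbf{Step 2}: suppose that $p\notin L$ is deficient. Then $m(p)$ is finite, so $I(p)$ is infinite by D2. Enumerate the countably many elements $q$ that lie in $G(p)$ for some such $p$. Choose for each in turn an index $i\in I(q\alpha)$ not chosen before, and put $q$ into $S_i$. Each $S_i$ receives at most one element in this step.

\textbf{Step 3}: suppose that $p\in L$ is deficient. Then $I(p)$ is finite by D2. For $n\in\N$ we have
\begin{equation}\label{eq:last}
\text{if $I(p)$ has no element greater than $n$, then }p\in N_n\cup D(N_n).
\end{equation}
Indeed, any $r\notin N_n$ lies above some $p_i$ with $i>n$, so that $r<p$ would give $i\in I(p)$.

If $I(p)$ were empty, then \eqref{eq:last} would give $p\in D(\emptyset)$. By R2 we would have $|G(p)|\leqslant g(p)=m(p)$, contrary to deficiency. So we can put the finite set $G(p)$ into $S_n$, where $n=\max I(p)$.

For fixed $n$, every $p$ that contributes to $S_n$ in this step is deficient and lies in $N_n\cup D(N_n)$, by~\eqref{eq:last}. Only finitely many $p\in N_n$ have $G(p)\neq\emptyset$, by R1. Only finitely many $p\in D(N_n)$ are deficient, by R3 and Proposition~\ref{prop:invariant}(b). Thus $S_n$ is finite, and \eqref{eq:goal} holds.

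\textbf{Step 4}: form the $Q$-spaces
\[
B_i=E_{q_i}\sqcup\bigsqcup_{s\in S_i}E_s,\qquad V=\bigsqcup_iB_i.
\]
Each $B_i$ is compact, and $T(V)\supseteq G_\uparrow=Q$, so $V$ carries a trim $Q$-partition $\sY_0$. With respect to $\sY_0\alpha$, the counting function of $B_i$ is $e_{p_i}+\sum_{s\in S_i}e_{s\alpha}$, which equals $e_{p_i}$ by~\eqref{eq:goal} and Lemma~\ref{lem:count}(c). Hence $B_i\cong_PA_i$ for each $i$, and there is a $P$-homeomorphism $V\to W$ taking $\sY_0\alpha$ to $\sZ$. The image of $\sY_0$ is the required refinement.
\end{proof}

Taking $\sZ=\sX(W)$ and using K5 and K6, we can identify the PO systems that index trim partitions of a given space.

\begin{corollary}
A primitive $\omega$-Stone space $W$ has a trim $Q$-partition iff there is a surjective morphism $Q\to\sS(W)$ that satisfies R1, R2 and R3 with respect to $\bP_W$.
\end{corollary}

\subsection{The class of all trim partitions of a fixed space}

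\begin{definition}
Let $W$ be a primitive $\omega$-Stone space. Let $\mathscr{T}^*(W)$ be the set of classes $[\sY]$ of trim partitions of $W$, where partitions are identified if they differ by a homeomorphism of $W$ and a relabelling. Put $[\sY]\prec[\sZ]$ if a member of $[\sY]$ regularly refines a member of $[\sZ]$.

Let $\mathscr{P}^*(W)$ be the set of isomorphism classes of asymptotic PO systems $\bQ$ with $\bQ\prec\bP_W$, equipped with the relation $\prec$ of Definition~\ref{def:prec}.
\end{definition}

We note that $\mathscr{P}^*(W)$ is defined from $\bP_W$ by order-theoretic conditions alone, without reference to the partitions that $W$ admits.

\begin{theorem}\label{thm:main}
Let $W$ be any primitive $\omega$-Stone space. Then the map $\theta$ sending a trim partition to its asymptotic PO system induces an isomorphism of quasi-ordered sets
\[
(\mathscr{T}^*(W),\prec)\cong(\mathscr{P}^*(W),\prec).
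\]
The classes of $\sX(W)$ and $\bP_W$ are the respective greatest elements.
\end{theorem}

\begin{proof}
We check first that $\prec$ is a quasi-order on asymptotic PO systems. Given $\bQ$, take a trim $\bQ$-partition $\sY$ (Theorem~\ref{thm:exist}). Proposition~\ref{prop:push}, applied to the identity morphism, gives $\bQ\prec\bQ$. If $\bQ\prec_\alpha\bP\prec_\beta\mathbf{R}$, then by the same proposition $\sY\alpha$ has system $\bP$ and $(\sY\alpha)\beta=\sY(\alpha\beta)$ has system $\mathbf{R}$. So $\bQ\prec_{\alpha\beta}\mathbf{R}$.

Every trim partition of $W$ regularly refines $\sX(W)$, so $\theta$ maps into $\mathscr{P}^*(W)$ by Proposition~\ref{prop:push}. By Theorem~\ref{thm:unique}, $\theta$ is well defined and injective on classes.

For surjectivity, suppose that $\bQ\prec_\alpha\bP_W$, and take a space $V$ with a trim $\bQ$-partition $\sY$. Then $\sY\alpha$ has system $\bP_W$. By Theorem~\ref{thm:unique} there is a homeomorphism $V\to W$ taking $\sY\alpha$ to $\sX(W)$, and it takes $\sY$ to a trim $\bQ$-partition of $W$.

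Now let $\sY$ and $\sZ$ be trim partitions of $W$ with systems $\bQ$ and $\bP$. If $\sY\prec_\alpha\sZ$, then $\sZ=\sY\alpha$ by K5, and so $\bQ\prec_\alpha\bP$. Conversely, if $\bQ\prec_\alpha\bP$, then $\sY\alpha$ has system $\bP$. Hence $[\sY\alpha]=[\sZ]$ by injectivity, and $[\sY]\prec[\sZ]$. Thus $\theta$ preserves and reflects $\prec$. The last statement follows from the definition of $\mathscr{P}^*(W)$.
\end{proof}

\begin{remark}
For bounded partitions C3 is vacuous, by Remark~\ref{rem:bounded}, and C1 and C2 reduce to the relation of \cite[Definition~3.35]{AppsPart}. So \cite[Theorem~3.37]{AppsPart} is the restriction of Theorem~\ref{thm:main} to the bounded partitions of a bounded space. The extension is proper even for bounded spaces: a disjoint union of countably infinitely many Cantor sets is bounded, but its partition into these Cantor sets is trim and unbounded.

By \cite[Corollary~4.22]{AppsPart}, ideal completion is a bijection from the trim partitions of $W$ to its rank partitions. This bijection and its inverse commute with homeomorphisms and relabellings. So $\mathscr{P}^*(W)$ also classifies the rank partitions of $W$.
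\end{remark}

\section{The need for the new invariants}\label{sec:sharp}

\subsection{Two questions of Apps}

Let $\sL$ be a compactness family on $P$ and let $f\colon D(\emptyset)\to\N_+$. As in \cite[Question~3.34]{AppsPart}, a \emph{trim $[P,\sL,f]$-partition} is a trim $P$-partition that satisfies A1 and has $|W_p|=f(p)$ for $p\in D(\emptyset)$. Equivalently, it is a trim $(P,\sL,[g])$-partition for some weight $g$ extending $f$. By Proposition~\ref{prop:invariant}, no family of subsets other than a compactness family can satisfy A1.

\begin{definition}
A compactness family is \emph{thin} if $D(N)-D(\emptyset)$ is finite for every cut $N$.
\end{definition}

Bounded partitions have thin families. Since fringes are antichains in $P^d$, every compactness family on $P$ is thin if $P^d$ has no infinite antichain.

\begin{theorem}\label{thm:thin}
Let $\sL$ be a compactness family on $P$ and let $f\colon D(\emptyset)\to\N_+$.
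\begin{enumerate}
\item If $\sL$ is thin, then there is exactly one trim $[P,\sL,f]$-partition up to $P$-homeomorphism. It has a regular refinement along every surjective morphism satisfying R1 and R2.
\item If $\sL$ is not thin, then there are exactly $2^{\aleph_0}$ trim $[P,\sL,f]$-partitions up to $P$-homeomorphism. For each of them there is a surjective morphism satisfying R1 and R2 along which it has no regular refinement.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:exist} and~\ref{thm:unique}, the $P$-homeomorphism classes correspond to the classes of weights extending $f$.

(a) All such weights are equivalent, and R2 implies R3. Now apply Theorem~\ref{thm:refine}.

(b) Choose a cut $N$ for which $H=D(N)-D(\emptyset)$ is infinite. A weight extending $f$ can be prescribed arbitrarily on $H$, and equivalent weights agree at almost all points of $H$. So there are $2^{\aleph_0}$ classes.

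Given such a weight $g$, form $Q$ by adding to $P$ new elements $(p,j)$ for $p\in H$ and $0\leqslant j\leqslant g(p)$. The only new relations are $(p,j)<r$ for $r\in P$ with $p<r$. Then $Q$ is a PO system, and the map $\alpha$ that fixes $P$ and sends $(p,j)$ to $p$ is a surjective morphism. If $M\in\sL$ is a lower set, then $M$ is finitely founded, and $M\alpha^{-1}-M$ is finite by Lemma~\ref{lem:cuts}(b). So R1 holds. R2 holds because $Q(p)=\{p\}$ for $p\in D(\emptyset)$. But the new elements are minimal in $Q$, so R3 fails at every point of $H$.
\end{proof}

Question~3.34 of~\cite{AppsPart} asks about homeomorphisms rather than $P$-homeomorphisms, so to settle it we need an example with $P$ simple. The elements $a_n$ and $b_n$ in the next lemma are borrowed from \cite[Example~3.33]{AppsPart}.

\begin{lemma}\label{lem:simple}
Every countably infinite PO system $R$ is a lower subset of a countable simple PO system $P$.
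\end{lemma}

\begin{proof}
List $R$ without repetition as $r_0,r_1,\ldots$, and let $P=R\cup\{a_n,b_n\mid n\in\N\}$. In addition to the relations of $R$, put
\begin{gather*}
a_n<a_k\ \ (k<n),\qquad b_n<b_n,\qquad b_n<a_k\ \ (k\leqslant n),\\
r<a_n\ \ (r\in R),\qquad r<b_n\ \ (r\in R,\ r\leqslant r_n).
\end{gather*}
This relation is transitive and antisymmetric, and $R$ is a lower set.

Let $\alpha$ be a morphism defined on $P$. By induction on $k$, there is a sequence $p<x_1<\cdots<x_k$ (repetitions allowed) iff there is such a sequence starting at $p\alpha$. For $p=a_n$ this holds iff $k\leqslant n$, while for all other $p\in P$ it holds for every $k$. So each $a_n$ is alone in its fibre.

If $x$ is alone in its fibre, then $p<x$ iff $p\alpha<x\alpha$. Hence elements of one fibre lie below the same $a_k$. As $b_n$ lies below just $a_0,\ldots,a_n$, whereas elements of $R$ lie below every $a_k$, each $b_n$ is alone in its fibre. Finally, if $r_j\alpha=r_n\alpha$, then $r_j<b_n$ and $r_n<b_j$, so $r_j\leqslant r_n\leqslant r_j$ and $j=n$. Thus $\alpha$ is injective.
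\end{proof}

Since $R$ is a lower subset of $P$, a compactness family on $R$ is also one on $P$, with the same cuts and fringes.

\begin{example}\label{ex:counter}
Let $R=\{c,d_1,d_2,\ldots\}$, with the relations $c<d_n$ only, and let $P\supseteq R$ be given by Lemma~\ref{lem:simple}. Let $\sL$ be the family of finite subsets of $R$, which is generated by the filtration $\emptyset,\{c\},\{c,d_1\},\ldots$. Then $D(\emptyset)=\{c\}$ and $D(\{c\})=\{d_1,d_2,\ldots\}$, so $\sL$ is not thin.

For $k\in\N_+$ let $m_k(c)=1$, $m_k(d_n)=k$ for all $n$, and $m_k=\infty$ on $P-R$. Each $W(m_k)$ has a trim $[P,\sL,f]$-partition, where $f(c)=1$. However, outside any compact open neighbourhood of its unique point with label $c$, the space $W(m_k)$ has exactly $k$ points with label $d_n$ for almost all $n$. As $P$ is simple, these spaces are pairwise non-homeomorphic. Together with Theorem~\ref{thm:thin}(b), this gives a negative answer to both of Apps' questions.
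\end{example}

\subsection{The complexity of the classification}

For fixed $P$, the invariant $(L,f)$ of a bounded partition can be coded by a single real, whereas $(\sL,[g])$ is given only as an equivalence class of filtrations and weights. We show that this is unavoidable.

An equivalence relation $E$ on a standard Borel space is \emph{Borel reducible} to another, $F$, if there is a Borel map $\phi$ such that $x\mathrel{E}y$ iff $\phi(x)\mathrel{F}\phi(y)$. For sequences $x,y$ in $2^\N$, write $x=^+y$ if they enumerate the same set. This relation is Borel, and is not Borel reducible to equality on a Polish space~\cite{FS}. By contrast, isomorphism of all countable Boolean algebras is not Borel, by a theorem of Camerlo and Gao~\cite{CG}.

Let $\Omega_P$ be the Borel set of those $m\in\Nb^P$ for which $\{p\mid m(p)>0\}_\uparrow=P$. Up to $P$-homeomorphism, the spaces with a trim $P$-partition are exactly the $W(m)$ with $m\in\Omega_P$.

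\begin{theorem}\label{thm:borel}
\leavevmode
\begin{enumerate}
\item For every PO system $P$, the relation $W(m)\cong_PW(m')$ on $\Omega_P$ is Borel reducible to $=^+$.
\item There are a simple PO system $P$ and a Borel map $x\mapsto m_x\in\Omega_P$ such that $W(m_x)$ and $W(m_y)$ are homeomorphic iff $x=^+y$. Moreover, all the $W(m_x)$ have the same extended PO system.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Every compact subset of $W(m)$ lies in a finite union of its summands. So $\Gamma(W(m))$ consists of the functions
\[
\nu_{j,k}(m)=\sum_{p\in P}\bigl(k(p)+\max(m(p)-j(p),0)\bigr)e_p,
\]
where $j$ and $k$ range over the countably many finitely supported functions $P\to\N$. Each $\nu_{j,k}$ is a Borel function of $m$, and $\nu_{0,0}(m)=\mu_{W(m)}$. By Theorem~\ref{thm:unique}, the set of pairs $(\nu_{0,0}(m),\nu_{j,k}(m))$ is a complete invariant for $\cong_P$. Composing with a Borel injection of $\Nb^P\times\Nb^P$ into $2^\N$ gives the reduction.

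(b) Let $R$ be the set of finite binary strings, with $s<t$ iff $s$ is an initial segment of $t$. We allow $s=t$, so $R^d=\emptyset$. Let $P\supseteq R$ be given by Lemma~\ref{lem:simple}. For $z\in2^\N$, let $B(z)\subseteq R$ be the set of finite initial segments of $z$. For a sequence $x=(x_0,x_1,\ldots)$ in $2^\N$, put
\[
N_n(x)=\{s\in R\mid s\text{ has length less than }n\}\cup\bigcup_{k<n}B(x_k).
\]
Each $N_{n+1}(x)-N_n(x)$ is the union of a finite set and a subset of the well-ordered chain $B(x_n)$, and so is finitely founded. Thus we have a filtration with union $R$.

The family $\sL_x$ that it generates consists of the subsets of $R$ covered by a finite set together with finitely many of the $B(x_k)$. Distinct branches have finite intersection, so $B(z)\in\sL_x$ iff $z=x_k$ for some $k$. Hence $\sL_x=\sL_y$ iff $x=^+y$.

As $R^d=\emptyset$, the only weight for $\sL_x$ is the empty function. Define $m_x$ from the filtration $(N_n(x))$ by~\eqref{eq:m}. This depends on $x$ in a Borel way, and $W(m_x)$ has compactness family $\sL_x$ and extended PO system $(P,R,\emptyset)$. By Theorem~\ref{thm:unique} and the simplicity of $P$, the spaces $W(m_x)$ and $W(m_y)$ are homeomorphic iff $\sL_x=\sL_y$, as required.
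\end{proof}

\begin{remark}
In particular, adjoining countably many further numbers or subsets of $P$ to the extended PO system, in any Borel manner, cannot produce a complete invariant for primitive $\omega$-Stone spaces.
\end{remark}

\end{document}
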